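\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\real}{{\mathbb R}}
\newcommand{\comp}{{\mathbb C}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\f}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}

\title[Balanced factorizations]{Balanced factorizations and the norm of
$\big(C_p[L_p(M)],\,R_p[L_p(M)]\big)_\theta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Xu's formula for the norm of
$(C_p[L_p(M)],R_p[L_p(M)])_\theta$, where $M$ is an arbitrary von Neumann
algebra and $1\le p\le\infty$. It uses neither operator-valued Szeg\H{o}
factorization nor a reduction to finite algebras.
\end{abstract}

\maketitle

Let $M$ be a von Neumann algebra. A tuple $x=(x_1,\dots,x_n)\in M^n$ has a
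column norm $\|\sum_kx_k^*x_k\|^{1/2}$ and a row norm
$\|\sum_kx_kx_k^*\|^{1/2}$. Call the corresponding Banach spaces $C^n[M]$
and $R^n[M]$. For semifinite $M$ and $0<\theta<1$, Pisier \cite{pis}
computed the norm obtained from these two by complex interpolation:
\begin{equation}\label{pisier}
 \|x\|^2_{(C^n[M],\,R^n[M])_\theta}
 =\Big\|h\mapsto\sum_kx_k^*hx_k\Big\|_{B(L_{1/\theta}(M))}.
\end{equation}
Haagerup \cite{haag} removed the semifiniteness assumption for
$\theta=1/2$. Xu \cite{xu} then treated all $M$ and all $\theta$, and
allowed the $x_k$ to lie in $L_p(M)$. This note gives a simpler proof of
Xu's theorem.

Throughout, $L_p(M)$ is Haagerup's space \cite{terp}. For semifinite $M$
it is identified with the tracial space by isometries that respect
products and adjoints, so the choice of model is immaterial. We write
$C_p^n[L_p(M)]$ and $R_p^n[L_p(M)]$, or briefly $C_p$ and $R_p$, for
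$L_p(M)^n$ with the norms
\[
 \|x\|_{C_p}=\Big\|\Big(\sum_kx_k^*x_k\Big)^{1/2}\Big\|_p,\qquad
 \|x\|_{R_p}=\Big\|\Big(\sum_kx_kx_k^*\Big)^{1/2}\Big\|_p.
\]
The norm of $(C_p,R_p)_\theta$ is denoted by $\|\cdot\|_{p,\theta}$. For a
tuple $y$ we put $ayb=(ay_kb)_k$ and
$\|y\|_2=(\sum_k\|y_k\|_2^2)^{1/2}$.

\begin{thm}[Xu]\label{main}
Let $M$ be any von Neumann algebra, $1\le p\le\infty$ and $0<\theta<1$.
With $p'$ the conjugate index of $p$, put
\[
 \frac1r=1-\frac2{\max(p,p')},\qquad
 \frac1{r_0}=\frac\theta{2r},\qquad
 \frac1{r_1}=\frac{1-\theta}{2r}.
\]
The following formulas hold for every $x\in L_p(M)^n$, with $a$ ranging
over $L_{r_0}(M)$, $b$ over $L_{r_1}(M)$ and $y$ over $L_2(M)^n$.
\begin{enumerate}[{\rm i)}]
\item For $p\le2$,
\begin{equation}\label{inf}
 \|x\|_{p,\theta}=\inf\big\{\|a\|_{r_0}\|y\|_2\|b\|_{r_1}:\ x=ayb\big\}.
\end{equation}
\item For $p\ge2$,
\begin{equation}\label{sup}
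 \|x\|_{p,\theta}
 =\sup\big\{\|axb\|_2:\ \|a\|_{r_0}\le1,\ \|b\|_{r_1}\le1\big\}.
\end{equation}
\end{enumerate}
\end{thm}

\begin{cor}[Xu]\label{cor}
Formula \eqref{pisier} is valid for every von Neumann algebra $M$ and
every $0<\theta<1$.
\end{cor}

The difficulty is to show that the infimum in \eqref{inf} is at most
$\|x\|_{p,\theta}$. Following Pisier, Xu starts from an analytic function
that nearly attains $\|x\|_{p,\theta}$ and factors it by an
operator-valued Szeg\H{o} theorem. This is done for finite $M$. The
general case is reached through Haagerup's reduction theorem \cite{hjx}
and a minimax argument. Junge and Parcet \cite{jp} independently proved a
more general result on amalgamated $L_p$-spaces, also by Szeg\H{o}
factorization and Haagerup's reduction.

We start instead from a factorization of $x$ that nearly attains the
infimum. Call a factorization $ayb$ with $\|y\|_2=1$ \emph{balanced} if
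\[
 a=\Big(\sum_ky_ky_k^*\Big)^{1/r_0},\qquad
 b=\Big(\sum_ky_k^*y_k\Big)^{1/r_1}.
\]
In that case the three lines theorem shows that $\|ayb\|_{p,\theta}=1$.
On the other hand, H\"older's and Clarkson's inequalities show that a
nearly optimal factorization, once normalized, is nearly balanced. These
two observations prove \eqref{inf} for all $M$ at once.

\medskip\noindent{\bf Remark.} Exploiting the equations satisfied by an
extremal change of density is an old idea. It appears in Lewis's lemma
\cite{lewis} and in operator scaling \cite{gur}, where the same sums
$\sum_ky_ky_k^*$ and $\sum_ky_k^*y_k$ are prescribed. No result of those
papers is used. The analytic function in Lemma~\ref{upper} below is the
usual one from the Riesz--Thorin argument, and the passage from
\eqref{inf} to \eqref{sup} by duality is as in \cite{xu}.

\medskip

We now prepare the proof. Write $L_q=L_q(M)$, let $\tr$ be the canonical
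functional on $L_1$, and put $\la x,y\ra=\sum_k\tr(x_k^*y_k)$. Complex
powers of a positive operator are taken to vanish on its kernel; thus
$h^0$ is the support of $h$. Besides H\"older's inequality and the trace
property of $\tr$, we use the following standard facts
\cite[Chapters I and II]{terp}, \cite{fk}.

\begin{enumerate}[(A)]
\item For $1\le q<\infty$, the bracket $\la\cdot,\cdot\ra$ identifies
$C_{q'}$ and $R_{q'}$ isometrically with the antiduals of $C_q$ and $R_q$.
Every $y\in L_q^n$ has polar decompositions
\[
 y=u\Big(\sum_ky_k^*y_k\Big)^{1/2}=\Big(\sum_ky_ky_k^*\Big)^{1/2}v,
\]
where $u,v\in M^n$, $\sum_ku_k^*u_k\le1$ and $\sum_kv_kv_k^*\le1$. These
are the usual duality and polar decomposition in $L_q(M_n(M))$, applied to
columns and rows.

\item (Clarkson's inequality \cite[\S5]{fk}.) If $2\le q<\infty$ and $a,b$
are unit vectors of $L_q$, then $\|a+b\|_q^q+\|a-b\|_q^q\le2^q$.

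\item There is a von Neumann algebra $N\supset M$ with a semifinite trace
$\tau$ and an action $(\gamma_\nu)_{\nu\in\real}$ such that $L_q$ consists
of the $\tau$-measurable operators $x$ with $\gamma_\nu(x)=e^{-\nu/q}x$
for all $\nu$. The singular numbers of $x\in L_q$ are
$\mu_\delta(x)=\delta^{-1/q}\|x\|_q$ \cite[Lemma 4.8]{fk}. The measurable
operators form a topological algebra for convergence in measure. In it
$L_q$ is closed, and the induced topology on $L_q$ is the norm topology.
\end{enumerate}

We also need a density statement. Let $\f,\psi\in L_1$ be positive, with
supports $e,f\in M$. If $\beta,\beta'>0$, $1\le q\le q_1\le\infty$ and
$1/q=\beta+1/q_1+\beta'$, then
\begin{equation}\label{dense}
 \f^\beta L_{q_1}\psi^{\beta'}\ \text{ is dense in }\ eL_qf.
\end{equation}
Indeed, if $c\in L_{q'}$ annihilates the first space under $\tr$, then
$\psi^{\beta'}c\,\f^\beta=0$. Hence $fce=0$, and $c$ annihilates $eL_qf$.

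From now on we fix $1\le p<2$ and set
\[
 \rho=\frac1{2r}=\frac1p-\frac12=\frac12-\frac1{p'},\qquad
 s=\frac1{r_0}=\theta\rho,\qquad t=\frac1{r_1}=(1-\theta)\rho.
\]
So $s+t=\rho$ and $2<r_0,r_1<\infty$. Let
$S=\{z\in\comp:0\le\operatorname{Re}z\le1\}$. The norms of $C_p$ and $R_p$
are equivalent, since $n$ is finite. Thus $\|x\|_{p,\theta}$ is the
infimum of
\[
 \|F\|_\F=\sup_{\lambda\in\real}\,
 \max\big(\|F(i\lambda)\|_{C_p},\,\|F(1+i\lambda)\|_{R_p}\big)
\]
over all $F\in\F$ with $F(\theta)=x$. Here $\F$ is the space of bounded
continuous functions $S\to L_p^n$ that are analytic in the interior of
$S$.

Given positive $\f,\psi\in L_1$ and $\lambda\in\real$, put
$U_\lambda x=\f^{i\lambda\rho}x\psi^{-i\lambda\rho}$. The two outer
factors are partial isometries in $N$, and $\gamma_\nu$ multiplies them by
reciprocal scalars. So $U_\lambda$ maps each $L_q$ into itself. Moreover,
\[
 \sum_k(U_\lambda x_k)^*(U_\lambda x_k)
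 \le\psi^{i\lambda\rho}\Big(\sum_kx_k^*x_k\Big)\psi^{-i\lambda\rho}.
\]
Taking singular numbers, we see from (C) that $U_\lambda$ is a contraction
on $C_q$ for $1\le q\le\infty$. The same holds on $R_q$.

The first lemma contains the easy half of \eqref{inf}.

\begin{lem}\label{upper}
Let $\f,\psi$ be positive unit vectors of $L_1$ and let $y\in L_2^n$. Then
\[
 G(z)=\f^{z\rho}\,y\,\psi^{(1-z)\rho}
\]
belongs to $\F$, and $\|G\|_\F\le\|y\|_2$. Consequently,
\begin{equation}\label{easy}
 \|ayb\|_{p,\theta}\le\|a\|_{r_0}\|y\|_2\|b\|_{r_1}
 \qquad(a\in L_{r_0},\ y\in L_2^n,\ b\in L_{r_1}).
\end{equation}
\end{lem}

\begin{proof}
We have $G(\xi+i\lambda)=U_\lambda G(\xi)$ for $0\le\xi\le1$. By
H\"older's inequality,
\[
 \sup_{z\in S}\|G_k(z)\|_p\le\|y_k\|_2,\qquad
 \|G(i\lambda)\|_{C_p}\le\|y\|_2,\qquad
 \|G(1+i\lambda)\|_{R_p}\le\|y\|_2.
\]
It remains to check continuity and analyticity. The function $G$ depends
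only on $eyf$. By the first bound and \eqref{dense}, we may therefore
assume $y=\f^{1/4}m\psi^{1/4}$ with $m\in M^n$, so that
$G(z)=\f^{1/4+z\rho}m\psi^{1/4+(1-z)\rho}$.

If $h\ge0$ is measurable, then $\zeta\mapsto h^\zeta$ is complex
differentiable in measure for $\operatorname{Re}\zeta>0$. This is because
$h^\zeta\chi_{[0,K]}(h)$ is analytic in operator norm, while
$\tau(\chi_{(K,\infty)}(h))\to0$ as $K\to\infty$. So $G$ is differentiable
in measure on a neighborhood of $S$. Its values lie in $L_p^n$, and by (C)
it is differentiable in norm.

For \eqref{easy}, we absorb the partial isometries of $a$ and $b$ into $y$
and normalize. Then $a=\f^s$ and $b=\psi^t$ with $\f,\psi$ as above, and
$ayb=G(\theta)$.
\end{proof}

The second lemma says that \eqref{easy} is an equality for balanced
factorizations. The norming functional is built from the same function
$G$, reflected in the strip.

\begin{lem}\label{balanced}
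Let $y\in L_2^n$ with $\|y\|_2=1$, and put $\f=\sum_ky_ky_k^*$ and
$\psi=\sum_ky_k^*y_k$. Then $\|\f^sy\psi^t\|_{p,\theta}=1$.
\end{lem}

\begin{proof}
Both $\f$ and $\psi$ are unit vectors of $L_1$, and $y=eyf$. Write
$y=u\psi^{1/2}=\f^{1/2}v$ as in (A), and set $y'=u\psi^{1/p'}$ and
$y''=\f^{1/p'}v$. Then
\[
 y=y'\psi^\rho=\f^\rho y'',\qquad
 \|y'\|_{C_{p'}}\le1,\qquad \|y''\|_{R_{p'}}\le1.
\]
So the function $G$ of Lemma~\ref{upper} has boundary values
\[
 G(1+i\lambda)=\f^\rho(U_\lambda y')\psi^\rho,\qquad
 G(i\lambda)=\f^\rho(U_\lambda y'')\psi^\rho.
\]
For $x=\f^\rho m\psi^\rho\in L_p^n$, with $m\in L_{p'}^n$, put
\[
 \ell_z(x)=\la G(1-\bar z),m\ra\qquad(z\in S).
\]
As a function of $z$, this is bounded, continuous, and analytic in the
interior of $S$. On the boundary,
$\ell_{i\lambda}(x)=\la U_\lambda y',x\ra$ and
$\ell_{1+i\lambda}(x)=\la U_\lambda y'',x\ra$. Hence
\begin{equation}\label{bdry}
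 |\ell_{i\lambda}(x)|\le\|x\|_{C_p},\qquad
 |\ell_{1+i\lambda}(x)|\le\|x\|_{R_p}.
\end{equation}
The three lines theorem gives
$|\ell_z(x)|\le\max(\|x\|_{C_p},\|x\|_{R_p})$ for all $z\in S$. In
particular, $\ell_z(x)$ does not depend on the choice of $m$. By
\eqref{dense}, $\ell_z$ extends continuously to $eL_p^nf$, and we extend
it to $L_p^n$ by $\ell_z(x)=\ell_z(exf)$.

The extended functionals are uniformly bounded and still satisfy
\eqref{bdry}. For each $x$, the function $z\mapsto\ell_z(x)$ is still
continuous on $S$ and analytic inside, being a uniform limit of such
functions. So for $F\in\F$ the three lines theorem applies to
$z\mapsto\ell_z(F(z))$ and gives $|\ell_\theta(F(\theta))|\le\|F\|_\F$.
That is,
\[
 |\ell_\theta(x)|\le\|x\|_{p,\theta}\qquad(x\in L_p^n).
\]
Finally, if $w=\f^tm\psi^s$ with $m\in L_{p'}^n$, then
\[
 \ell_\theta(\f^sw\psi^t)=\la G(1-\theta),m\ra
 =\la\f^ty\psi^s,m\ra=\la y,w\ra.
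\]
Such $w$ are dense in $eL_2^nf$ by \eqref{dense}. Letting $w\to y$, we get
$\ell_\theta(\f^sy\psi^t)=1$, so $\|\f^sy\psi^t\|_{p,\theta}\ge1$. The
reverse inequality is \eqref{easy}.
\end{proof}

\noindent{\em Proof of Theorem \ref{main}.} For $p=2$ we have $C_2=R_2$
and $r_0=r_1=\infty$, and both formulas are immediate. So we keep
$1\le p<2$, and prove \eqref{inf} for $p$ and \eqref{sup} for $p'$. Let
$\alpha(x)$ denote the infimum in \eqref{inf}.

\medskip\noindent{\em Step 1: Nearly optimal factorizations are nearly
balanced.} Define $q$ by $1/q=s+1/2$. Given $w\in L_q^n$, write $w=dv$ as
in (A), with $d=(\sum_kw_kw_k^*)^{1/2}$. The factorization
$w=d^{qs}\cdot(d^{q/2}v)$ shows that
\begin{equation}\label{oneside}
 \alpha(wb)\le\|w\|_{R_q}\|b\|_{r_1}\qquad(w\in L_q^n,\ b\in L_{r_1}).
\end{equation}
In particular, $\alpha(x)<\infty$ for every $x\in L_p^n$. Indeed, (A)
gives $x=uh$ with $u\in M^n$ and $0\le h\in L_p$, and we can take
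$w=uh^{1-pt}$ and $b=h^{pt}$.

Now let $a\ge0$, $y$ and $b\ge0$ be unit vectors of $L_{r_0}$, $L_2^n$ and
$L_{r_1}$. Put $\f=\sum_ky_ky_k^*$ and $\psi=\sum_ky_k^*y_k$. By
\eqref{oneside} and H\"older's inequality,
\begin{align*}
 \alpha(ayb)\le\|ay\|_{R_q}=\|a\f^{1/2}\|_q
 &\le\|a^{1/2}\|_{2/s}\,\|a^{1/2}\f^{(1-s)/2}\|_2\,\|\f^{s/2}\|_{2/s}\\
 &=\tr(a\f^{1-s})^{1/2}.
\end{align*}
Since $\f^{1-s}$ is a unit vector of $L_{r_0'}$, it follows that
\[
 1+\alpha(ayb)^2\le\tr\big((a+\f^s)\f^{1-s}\big)\le\|a+\f^s\|_{r_0}.
\]
Clarkson's inequality (B) now gives the first of the two estimates
\begin{equation}\label{close}
 \begin{split}
 \|a-\f^s\|_{r_0}^{r_0}&\le2^{r_0}-\big(1+\alpha(ayb)^2\big)^{r_0},\\
 \|b-\psi^t\|_{r_1}^{r_1}&\le2^{r_1}-\big(1+\alpha(ayb)^2\big)^{r_1}.
 \end{split}
\end{equation}
The second is the first one applied to $by^*a$, with $1-\theta$ in place
of $\theta$.

\medskip\noindent{\em Step 2: The proof of \eqref{inf}.} Let $x\ne0$. By
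\eqref{easy} and Step 1, $0<\alpha(x)<\infty$, so we may assume
$\alpha(x)=1$. Choose factorizations $x=\kappa_j\,a_jy^{(j)}b_j$, where
$a_j$, $y^{(j)}$, $b_j$ are unit vectors and the scalars $\kappa_j\ge1$
tend to $1$. We may take $a_j,b_j\ge0$, since absorbing their partial
isometries into $y^{(j)}$ does not increase its norm. Let $\f_j,\psi_j$ be
associated with $y^{(j)}$ as in Step 1.

Lemma~\ref{balanced} and \eqref{easy} give
\begin{align*}
 \big|\kappa_j^{-1}\|x\|_{p,\theta}-1\big|
 &\le\big\|a_jy^{(j)}b_j-\f_j^sy^{(j)}\psi_j^t\big\|_{p,\theta}\\
 &\le\|a_j-\f_j^s\|_{r_0}+\|b_j-\psi_j^t\|_{r_1}.
\end{align*}
Since $\alpha(a_jy^{(j)}b_j)=\kappa_j^{-1}\to1$, the right-hand side tends
to $0$ by \eqref{close}. Hence $\|x\|_{p,\theta}=1=\alpha(x)$.

\medskip\noindent{\em Step 3: The proof of \eqref{sup}.} We use two general
facts about the complex method. If $X_0\cap X_1$ is dense in $X_0$ and in
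$X_1$, then the dual of $(X_0,X_1)_\theta$ is isometrically the upper
space $(X_0^*,X_1^*)^\theta$ \cite[Theorem 4.5.1]{bl}. For any compatible
couple, the inclusion $(Y_0,Y_1)_\theta\subset(Y_0,Y_1)^\theta$ is
isometric \cite{bergh}. Together with (A), they show that for
$x\in L_{p'}^n$, including the case $p'=\infty$,
\[
 \|x\|_{p',\theta}
 =\sup\big\{|\la x,w\ra|:\ w\in L_p^n,\ \|w\|_{p,\theta}<1\big\}.
\]
By \eqref{inf}, this is the supremum of
$|\la x,ayb\ra|=|\la a^*xb^*,y\ra|$ over the unit balls of $L_{r_0}$,
$L_2^n$ and $L_{r_1}$. The supremum over $y$ equals $\|a^*xb^*\|_2$. As
$r_0$ and $r_1$ are the same for $p$ and $p'$, this is \eqref{sup} for
$p'$. \qed

\medskip\noindent{\em Proof of Corollary \ref{cor}.} Take $p=\infty$ in
Theorem~\ref{main}, so that $r_0=2/\theta$ and $r_1=2/(1-\theta)$. Let
$Th=\sum_kx_k^*hx_k$. The unit balls of $L_{1/\theta}$ and of its dual
consist of the products $a_1^*a_2$ and $b_2b_1^*$, with $a_i$ and $b_i$ in
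the unit balls of $L_{r_0}$ and $L_{r_1}$. We have
\[
 \tr\big(T(a_1^*a_2)\,b_2b_1^*\big)=\la a_1xb_1,\,a_2xb_2\ra.
\]
By the Cauchy--Schwarz inequality, $\|T\|$ is at most the square of the
supremum in \eqref{sup}. Taking $a_1=a_2$ and $b_1=b_2$ gives the reverse
inequality. \qed

\end{document}
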